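\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\dd}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}
{\Large\bf Local unconstrained canonical actions\\[4pt] for massive bosons of any spin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The known unconstrained action for massive spin 2 is written in nonlocal helicity variables. We construct a local, rotation covariant one, and do the same for massive tensor fields of any spin and Young symmetry in any dimension $D\ge3$. For spin $s\ge2$, time reversal must mix the new coordinates and momenta, and the energy becomes a sum of squares of local fields only after applying $s-1$ powers of $(m^2-\nabla^2)^{-1/2}$. Fermions with $s\ge3/2$ have no local canonical variables. The spin 2 reduction extends to Einstein backgrounds and, to all orders of perturbation theory, to ghost-free massive gravity.
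\end{abstract}

\section{Introduction}

It may seem late to ask a new question about the free Fierz--Pauli (FP) field \cite{FP}. Deser \cite{Deser} reduced its $D=4$ action to five unconstrained pairs,
\begin{equation}\label{KG}
I=\int\Big\{p\cdot\dot q-\tfrac12\big[p^2+q\cdot\omega^2q\big]\Big\},\qquad \omega\equiv\sqrt{m^2-\nabla^2},
\end{equation}
whose energy is visibly positive.\footnote{The de Sitter reduction is due to Deser and Waldron \cite{DW}. They work helicity by helicity and solve the Hamiltonian constraint algebraically for a momentum, dividing by the Hubble rate. That step is the closest precedent for our treatment of spin 2, but is unavailable in flat space. On general Einstein spaces the constraints were studied in \cite{Bengtsson,BGP}.} His variables, however, are extracted with inverse powers of $\nabla^2$ and $\omega$, so a disturbance confined to a ball generally has $q$ and $p$ spread over all space. The Proca field can be described without this defect, by $A_i$ and its momentum. We ask whether higher spins can be too.

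By a \emph{local canonical form} we mean a set of freely specifiable fields $(Q,P)$ with action $\int(P\cdot\dot Q-\cH)$, such that $\cH$, the map from the covariant field to $(Q,P)$, and the inverse map all contain only finitely many derivatives. In flat space the coefficients are to be constant. The form is \emph{covariant} if it respects spatial rotations and reflections. We shall prove the following.
\begin{enumerate}
\item[(i)] Every free massive tensor field in flat space of dimension $D=d+1\ge3$, of any spin $s$ and Young symmetry, has an explicit covariant local canonical form, with positive energy. In $D=4$ it has $2s+1$ pairs.
\item[(ii)] Its energy is a sum of squares of local fields acted on by $\omega^{1-s}$, and no smaller inverse power will do. In particular, (\ref{KG}) itself can be reached locally only for $s=0$. A covariant local form with $Q$ even and $P$ odd under time reversal exists only for $s\le1$, although a noncovariant one exists for all $s$.
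\item[(iii)] Massive fermions with $s\ge3/2$ have no local canonical variables.
\item[(iv)] For $m^2>\max(0,2\Lambda/d)$, FP has a local canonical form on every constant mean curvature foliation of an Einstein spacetime, and near any point of any other spacelike foliation. Ghost-free massive gravity \cite{dRGT,HR} has one to all orders about flat space.
\end{enumerate}

The search for equations without redundant components goes back to the spin 0 and 1 Hamiltonians of Taketani and Sakata \cite{TS}. Each extension to general spin that we know gives up one of our requirements. Foldy's variables \cite{Foldy} are canonical but nonlocal. Weinberg's $(s,0)$ fields \cite{Weinberg} are local, but their brackets are not canonical. The $2(2s+1)$-component generalizations of the Dirac and Taketani--Sakata equations \cite{WHG,Guertin} have nonlocal Hamiltonians at higher spin, and light-cone actions need $1/\dd^+$. Statement (ii) accounts for the difficulty: the problem has no solution as long as time reversal is required to act in the usual way. It also shows that the indefinite energy densities met by Fierz \cite{Fierz} for $s>1$ cannot be repaired.

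\section{The Derivation}

We set $m=1$, use the mostly plus signature and take data that decrease rapidly in space. The sign $\simeq$ means equality up to total derivatives. We first treat FP in $D=4$, where a few lines suffice, then general spin, and finally the energy and the obstructions.

\subsection*{Spin 2}

With the shift eliminated, the first order FP action is \cite{Deser,DW}
\begin{equation}\label{FPaction}
\begin{aligned}
I&=\int d^4x\,\big\{\pi_{ij}\dot h_{ij}-\cH_{FP}(h,\pi)+n\,C_1\big\},\\
\cH_{FP}&=\pi_{ij}^2-\tfrac12\pi^2+2(\dd_j\pi_{ij})^2+\tfrac14(h_{ij}^2-h^2)\\
&\quad+\tfrac14(\dd_kh_{ij})^2-\tfrac12(\dd_jh_{ij})^2+\tfrac12\,\dd_jh_{ij}\,\dd_ih-\tfrac14(\dd_ih)^2,
\end{aligned}
\end{equation}
where $h$ and $\pi$ are spatial traces. The lapse $n$ imposes $C_1=0$, and $\dot C_1=-2C_2$ imposes $C_2=0$, with
\begin{equation}\label{C12}
C_1=\dd_i\dd_jh_{ij}+(1-\nabla^2)h,\qquad C_2=\dd_i\dd_j\pi_{ij}+\tfrac12\pi .
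\end{equation}
Since $\{C_1(x),C_2(x')\}=\frac32\delta(x-x')$, there are no further constraints, and the reduced action is the restriction of (\ref{FPaction}) to $C_1=C_2=0$.

Solving (\ref{C12}) for the traces at fixed traceless parts would require Green functions. Instead we write
\begin{equation}\label{change}
\begin{aligned}
h_{ij}&=Q_{ij}+\delta_{ij}\alpha-\dd_i\dd_jf,\\
\pi_{ij}&=P_{ij}+\delta_{ij}\beta+\tfrac12(\dd_i\dd_j-\delta_{ij}\nabla^2)f,\qquad f\equiv\beta-\alpha,
\end{aligned}
\end{equation}
with $Q$ and $P$ traceless. The traces are $h=3\alpha-\nabla^2f$ and $\pi=3\beta-\nabla^2f$, so the inverse is also local:
\begin{equation}\label{inverse}
f=\tfrac13(\pi-h),\qquad Q_{ij}=[h_{ij}+\dd_i\dd_jf]^{TF},\qquad P_{ij}=[\pi_{ij}-\tfrac12\dd_i\dd_jf]^{TF},
\end{equation}
where $TF$ denotes the traceless part. In terms of $A=\dd_i\dd_jQ_{ij}$, $B=\dd_i\dd_jP_{ij}$ and $\sigma=\alpha+\beta$, the constraints read
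\begin{equation}\label{Cnew}
C_1=A+3\alpha-\nabla^2\sigma,\qquad 2C_2=2B+3\beta+\nabla^2\sigma .
\end{equation}
The Laplacians cancel in their sum, and the unique solution is
\begin{equation}\label{sol}
\sigma=-\tfrac13(A+2B),\qquad\alpha=\tfrac13(\nabla^2\sigma-A),\qquad\beta=-\tfrac13(\nabla^2\sigma+2B).
\end{equation}

Now insert (\ref{change}) in the action. Using $\sigma\dot f\simeq-2\beta\dot\alpha$, the kinetic term becomes
\begin{equation}
\pi_{ij}\dot h_{ij}\simeq P_{ij}\dot Q_{ij}-\tfrac12(A+2B)\dot f+3\beta\dot\alpha\simeq P_{ij}\dot Q_{ij}-\tfrac12(C_1+2C_2)\dot f ,
\end{equation}
which is canonical on the constraint surface. Likewise,
\[
\cH_{FP}(h,\pi)\simeq\cH_{FP}(Q,P)-\tfrac12\beta A-(\alpha+3\beta)B-\tfrac12\alpha\nabla^2\alpha-\beta\nabla^2\beta-\tfrac32(\alpha^2+\beta^2).
\]
Eliminating $A$ and $B$ by (\ref{Cnew}) leaves $I=\int d^4x\,(P_{ij}\dot Q_{ij}-\cH)$, where
\begin{equation}\label{spin2}
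\begin{aligned}
\cH&=P_{ij}^2+2(\dd_jP_{ij})^2+\tfrac14Q_{ij}^2+\tfrac14(\dd_kQ_{ij})^2-\tfrac12(\dd_jQ_{ij})^2\\
&\quad+\tfrac32\big(2\beta^2+2\alpha\beta-\alpha^2+\alpha\nabla^2\beta\big)
\end{aligned}
\end{equation}
and $\alpha,\beta$ stand for (\ref{sol}). This is a covariant local canonical form with five pairs.

\subsection*{Any spin, any dimension}

Let $E$ be the space of real spacetime tensors with the symmetry of a Young diagram of $s$ columns, antisymmetric in each column. The field $\phi$ takes values in $E$, obeys $(\Box-1)\phi=0$, and has vanishing traces and divergences. Its rest frame polarizations form the subspace $V\subset E$ of traceless spatial tensors, an irreducible representation of $O(d)$. We assume $V\neq0$. A single column of length $d$ is dual to a scalar and is counted as $s=0$. Scalars need no reduction, so let $s\ge1$.

For spatial momentum $k$, put $y=k^2$, $\omega=\cosh\theta$ and $|k|=\sinh\theta$. Let $\kappa$ be the generator on $E$ of boosts along $k$. The positive and negative frequency polarizations are $e^{\pm\theta\kappa}V$, so the general solution is
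\begin{equation}\label{phi}
\phi=\tfrac12e^{\theta\kappa}\Big(q+\frac{ip}{\omega}\Big)+\tfrac12e^{-\theta\kappa}\Big(q-\frac{ip}{\omega}\Big)
=\cosh(\theta\kappa)\,q+i\sinh(\theta\kappa)\,\frac p\omega .
\end{equation}
Here $q$ is the Fourier transform of a real $V$-valued Klein--Gordon field, and $p=\dot q$. Conversely, if $S$ is the Euclidean orthogonal projector from $E$ onto $V$,
\begin{equation}\label{qp}
q=S\Big[\cosh(\theta\kappa)\,\phi-\frac i\omega\sinh(\theta\kappa)\,\dot\phi\Big],\qquad
p=S\big[i\omega\sinh(\theta\kappa)\,\phi+\cosh(\theta\kappa)\,\dot\phi\big].
\end{equation}
These are the Wigner--Foldy variables \cite{Foldy}, with action (\ref{KG}). By Schur's lemma, their symplectic form is, up to a constant, the only one on the solutions that is invariant under the Poincar\'e group and spatial reflections. So (\ref{KG}) is also the reduction of any covariant, reflection invariant action for $\phi$, such as those of \cite{FP,SH}. Our task is to pass canonically from $(q,p)$ to local variables.

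Call a matrix function of $k$ \emph{admissible} if it is a polynomial divided by a power of $y$. An admissible function $M$ that is analytic at $k=0$ is a polynomial. Indeed, if $y^nM$ is a polynomial of degree $N$, the homogeneous Taylor terms of $M$ of degree above $N-2n$ must vanish. We arrange admissibility first and analyticity second.

Only two sectors need to be distinguished, whatever the spin. Let $\cR$ be the spatial reflection that reverses $k$, and $\cT$ the reflection of the time axis, both acting on $E$. The generator $\kappa$ is diagonalizable with integer eigenvalues $\pm j$, and
\[
e^{i\pi\kappa}=\cR\cT ,
\]
as one checks on vectors. Put $\Pi_\pm=\frac12(1\pm\cR)$. Since $\cT=1$ on $V$, the space $\Pi_+V$ involves only even $j$, and $\Pi_-V$ only odd $j$. In the same way, $\Pi_\pm S=\frac12S(1\pm e^{i\pi\kappa})$. Define
\begin{equation}\label{prime}
q_+=\Pi_+q,\qquad p_+=\Pi_+p,\qquad q'=\omega\,\Pi_-q,\qquad p'=\omega^{-1}\Pi_-p ,
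\end{equation}
so that
\begin{equation}\label{phi2}
\phi=\cosh(\theta\kappa)\Big(q_++\frac{q'}\omega\Big)+i\sinh(\theta\kappa)\Big(\frac{p_+}\omega+p'\Big).
\end{equation}
The matrix $|k|\kappa$ is linear in $k$. Hence $\kappa^2$ is admissible, and so are its eigenprojectors $E_j$, which are polynomials in it. We have
\[
\cosh\theta\kappa=\sum_{j\ge0}\cosh (j\theta)\,E_j,\qquad
\sinh\theta\kappa=\sum_{j>0}\frac{\sinh j\theta}{j\,|k|}\;|k|\kappa\,E_j .
\]
By the multiple angle formulas, the following are polynomials in $y$:
\[
\cosh j\theta,\quad\frac{\sinh j\theta}{\omega|k|}\quad(j\ \text{even});\qquad\qquad
\frac{\cosh j\theta}{\omega},\quad\frac{\sinh j\theta}{|k|}\quad(j\ \text{odd}).
\]
All four coefficients in (\ref{phi2}) are therefore admissible. Since $\omega^2=1+y$, the same holds for the coefficients of $\phi$ and $\dot\phi$ in $q_+,p_+,q',p'$, as given by (\ref{qp}).

The original maps (\ref{phi}) and (\ref{qp}) are analytic at $k=0$, because a boost has entries $\omega$, $k_i$ and $\delta_{ij}+k_ik_j/(1+\omega)$. The rescaling (\ref{prime}) spoils this, since $\Pi_-$ is singular there. But the singularity has finite order. On each column $\cR$ acts as $1-2y^{-1}\,k\wedge\iota_k$, where $\iota_k$ is contraction with $k$, and therefore
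\begin{equation}\label{order}
y^s\,\Pi_-\ \text{is a polynomial in }k .
\end{equation}
So it is enough to undo the rescaling up to order $y^s$, by a canonical transformation that is polynomial and has a polynomial inverse. A diagonal one would have to be constant, so we allow mixing, in the manner of Whitehead's lemma \cite{Milnor}. Let $a(y)$ and $b(y)$ be the Taylor polynomials of degree $s-1$ of $(1+y)^{1/2}$ and $(1+y)^{-1/2}$. Then $\epsilon=1-ab$ is divisible by $y^s$, and
\begin{equation}\label{g}
g(y)=\begin{pmatrix}b&-\epsilon\\ \epsilon&a(1+\epsilon)\end{pmatrix}
\quad\text{obeys}\quad
\det g=1,\qquad G\equiv g\begin{pmatrix}\omega&0\\0&\omega^{-1}\end{pmatrix}=1+O(y^s).
\end{equation}
Our variables are
\begin{equation}\label{QP}
\binom QP=\binom{q_+}{p_+}+g\binom{q'}{p'}=\big[1+(G-1)\,\Pi_-\big]\binom qp .
\end{equation}

They are $V$-valued, unconstrained and covariant. They are real and canonical, because $\Pi_\pm$ are real orthogonal projectors even in $k$, while $G(y)$ is real with determinant 1. The first expression in (\ref{QP}), together with the fact that $g$ and $g^{-1}$ are polynomial, shows that the maps $(\phi,\dot\phi)\mapsto(Q,P)$ and $(Q,P)\mapsto\phi$ are admissible. The second expression and its inverse, $1+(G^{-1}-1)\Pi_-$, are analytic at $k=0$ by (\ref{order}) and (\ref{g}). Both maps are thus polynomial in $k$, which is to say local.

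The action (\ref{KG}) finally becomes, with $\Psi=(Q,P)^T$ and $y=-\nabla^2$,
\begin{equation}\label{final}
\begin{gathered}
I=\int d^Dx\,\Big\{P\cdot\dot Q-\tfrac12\Psi^T\Big[M_++\frac{M_--M_+}{y^s}\;y^s\Pi_-\Big]\Psi\Big\},\\
M_+=\begin{pmatrix}1+y&0\\0&1\end{pmatrix},\qquad
M_-=(g^{-1})^T\begin{pmatrix}1&0\\0&1+y\end{pmatrix}g^{-1}.
\end{gathered}
\end{equation}
By (\ref{g}), the polynomial $M_--M_+$ is divisible by $y^s$, so the Hamiltonian is local. It is positive, since the square bracket equals $M_+\Pi_++M_-\Pi_-$. This proves (i).

For $s=1$ we have $g=1$, and recover the Proca Hamiltonian. For a symmetric tensor with $s=2$, equations (\ref{phi2}) and (\ref{QP}) give
\[
\phi_{ij}=Q_{ij}-\tfrac12(\dd_i\dd_lQ_{lj}+\dd_j\dd_lQ_{li})+\tfrac14\big[\nabla^4\Pi_-\big(Q-\tfrac12\nabla^2Q+P\big)\big]_{ij},
\]
which solves $C_1=0$ identically. It differs from (\ref{change}), as local canonical forms are not unique.

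\subsection*{The energy, and what cannot be local}

Positivity can be displayed without any projectors. Add a flat spatial coordinate $z$. Let $\cF$ be the $(D+1)$-dimensional curl of $\phi\,e^{iz}$ on each of its $s$ columns, evaluated at $z=0$; it is a local field. Let $\|\cF\|^2$ be the sum of the absolute squares of its components, with increasing indices in each column, and normalize $V$ in the same way. This is a density of the super-energy type \cite{Senovilla}.

The two terms of (\ref{phi}) now have null momenta $N_\pm=(\pm\omega,k,1)=\omega(\pm e_0+e)$, with $e$ a spatial unit vector. A form $u$ transverse to $N_\pm$ can be written $u_\perp+N_\pm\wedge u'$, where $u_\perp$ is orthogonal to $e_0$ and $e$ and has the same Minkowski norm as $u$. Then $N_\pm\wedge u=N_\pm\wedge u_\perp$. So on each column, the boost followed by the curl is $\sqrt2\,\omega$ times a Euclidean isometry, and the images for the two signs are orthogonal. Hence
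\[
\int d^dx\,\|\cF\|^2=\int\frac{d^dk}{(2\pi)^d}\,(2\omega^2)^s\,\tfrac12\big(|q|^2+\omega^{-2}|p|^2\big),
\]
and the energy is
\begin{equation}\label{energy}
H=2^{-s}\int d^dx\;\|\omega^{1-s}\cF\|^2 .
\end{equation}

All the obstructions follow from one bound. It is a version, valid for arbitrary linear fields, of the familiar fact that covariant spin $s$ fields in $D=4$ have ultraviolet dimension at least $s+1$ \cite{Weinberg,MRS}. Let $\ell$ be a local field, that is, a constant linear combination of components of $\phi$ and their derivatives. For $v\in V$ and a proper orthochronous Lorentz transformation $L$, let $\cA(L)v$ be the value of $\ell$ at the origin on the $L$-transform of the wave $ve^{-it}$. That wave has frequency $\omega=L^0{}_0$. We claim that
\begin{equation}\label{growth}
|\cA(L)|=o(\omega^s)\ \text{ as }\omega\to\infty\qquad\Longrightarrow\qquad\cA=0 .
\end{equation}

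Suppose that $\cA\neq0$, and let $U$ be the complex span of its translates $L\mapsto\cA(L_1L)$. These are amplitudes of local fields with no more derivatives than $\ell$, so $U$ is a finite dimensional representation of the Lorentz group. All its elements are $o(\omega^s)$. Evaluation at $L=1$ is a nonzero, rotation covariant map from $U$ to the dual of $V_{\mathbb C}$. On every $SO(d)$ constituent of this dual, the angular momentum $J_{12}$ has an eigenvalue $s$ or $-s$, so it has one on $U$. In the complexified Lorentz algebra, a boost generator $\kappa$ is conjugate to both $J_{12}$ and $-J_{12}$. Some nonzero $\cA_1\in U$ therefore obeys $\cA_1(e^{\theta\kappa}L)=e^{s\theta}\cA_1(L)$. The frequency of $e^{\theta\kappa}L$ grows like $e^\theta$, so $\cA_1$ is not $o(\omega^s)$. This contradiction proves (\ref{growth}).

Now take data concentrated near momenta $\pm k$, with $p=-i\omega q$ near $k$. There $\ell=\cA(e^{\theta\kappa})q$, while the integrand of $H$ is $\omega^2|q|^2$. A bound $\int(\omega^{-\rho}\ell)^2\le{\rm const}\cdot H$ thus forces $\cA=O(\omega^{1+\rho})$. For any nonzero real local field, then,
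\begin{equation}\label{bound}
\int d^dx\,(\omega^{-\rho}\ell)^2\le{\rm const}\cdot H\ \text{ on all solutions}\qquad\Longrightarrow\qquad\rho\ge s-1 .
\end{equation}
So the power in (\ref{energy}) is optimal. Taking $\rho=-1$ shows that the $q$ of an action (\ref{KG}) can be local only if $s=0$. A nonnegative quadratic form in $\phi$ and finitely many of its derivatives at a point is a sum of squares of local fields. Taking $\rho=0$ therefore excludes any such energy density for $s\ge2$.

We turn to time reversal, which by (\ref{phi}) acts as $(q,p)\to(q,-p)$. Suppose that $V$-valued fields $(Q,P)$ give a covariant local canonical form, with $Q$ even and $P$ odd. Take $k=(0,\dots,0,w)$. Under its stabilizer $O(d-1)$, the space $V_{\mathbb C}$ splits into pairwise inequivalent irreducible parts $V_\lambda$, the helicity sectors. On each of them $\cR=\pm1$; let $(q_\lambda,p_\lambda)$ be the corresponding part of $(q_+,p_+)$ or $(q',p')$. By (\ref{phi2}) and the field equations, every local field is a combination of these variables with coefficients polynomial in $w$. Schur's lemma and time reversal leave only
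\[
Q_\lambda=u_\lambda(w)\,q_\lambda,\qquad P_\lambda=v_\lambda(w)\,p_\lambda .
\]
The canonical bracket requires $u_\lambda\bar v_\lambda=1$ for real $w$, so both polynomials are constant. By rotation invariance and (\ref{prime}), this gives $\int Q^2\le{\rm const}\cdot H$, and (\ref{bound}) yields $s\le1$. The mixing of coordinates and momenta in (\ref{inverse}) and (\ref{g}) is thus unavoidable.

One may instead keep time reversal and give up covariance. By (i), the real local fields form a free module over $\mathbb R[\dd_1,\dots,\dd_d]$, on which the bracket is a perfect pairing. Its even and odd parts under time reversal are direct summands. They are therefore free, by the Quillen--Suslin theorem that finitely generated projective modules over a polynomial ring over a field are free \cite{QS}. Time reversal changes the sign of the bracket, which consequently vanishes on each part and pairs the two perfectly. A basis of the even part, with the dual basis of the odd part, is the required form. This completes (ii).

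Finally, the proof of (\ref{growth}) applies unchanged to tensor-spinor fields. One uses the double cover of the Lorentz group, and $s$ is the largest value of $|J_{12}|$ at rest. If $\cA$ and $\cA'$ are the positive frequency amplitudes of a local field $\ell$ and of $\ell^\dagger$, their equal time anticommutator has Fourier transform
\[
\big(|\cA(k)|^2+|\cA'(-k)|^2\big)/2\omega .
\]
For a variable with the canonical kinetic term $i\ell^\dagger\dot\ell$, this is a nonzero constant, so both amplitudes are $O(\omega^{1/2})$. If $s\ge3/2$ they must then vanish, a contradiction. This proves (iii); statement (iv) is derived in the Appendix.

\section{Summary}

Every free massive tensor field has a local, rotation covariant, unconstrained action (\ref{final}), with the manifestly positive energy (\ref{energy}). For FP, a compact choice is (\ref{spin2}). Since the Dirac action is already canonical, the $D=4$ answer is complete: local canonical variables exist exactly when $s$ is an integer or $s=\frac12$. The curved and nonlinear extensions below concern the reduction of spin 2 only, and we make no claim about the sign of their energy.

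\section{Appendix: Curved backgrounds and self-interactions}

\subsection*{Einstein spaces}

Restore $m$, and let the background obey $G_{\mu\nu}+\Lambda g_{\mu\nu}=0$. Assume $m^2>0$ and $\mu\equiv m^2-2\Lambda/d>0$. The slices have unit normal $n$, metric $\gamma_{ij}$, derivative $D_i$, Laplacian $\Delta$, scalar curvature $R$ and extrinsic curvature $K_{ij}=\frac12\mathcal L_n\gamma_{ij}$. The phase space variables $\zeta=(h_{ij},\pi^{ij})$ are
\[
h_{ij}=\delta\gamma_{ij},\qquad\sqrt\gamma\,\pi^{ij}=\delta\big[\sqrt\gamma\,(K^{ij}-K\gamma^{ij})\big],
\]
with spatial traces $h$ and $\pi$. Integrals carry the measure $\sqrt\gamma$, and we integrate by parts freely.

We first recover the constraints \cite{Bengtsson,BGP} in the form we need. Define
\[
J_0=\delta(R+K^2-K_{ij}K^{ij}),\qquad J_i=\delta(D_jK^j_i-D_iK),\qquad\vartheta=\delta K+\tfrac12K^{ij}h_{ij}.
\]
The FP equation is
\[
\delta(G_{\mu\nu}+\Lambda g_{\mu\nu})+\tfrac12m^2(h_{\mu\nu}-g_{\mu\nu}h^\rho_\rho)=0 .
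\]
Its normal components give $J_0+m^2h=0$ and $h_{ni}=-2J_i/m^2$. In Gaussian coordinates, the normal component of its divergence is
\[
\dot h+Kh_{nn}-D^ih_{ni}+K^{ij}h_{ij}=0,
\]
while $2\,\delta K=\dot h+Kh_{nn}-2D^ih_{ni}$. The primary and secondary constraints are therefore
\begin{equation}
C_1=J_0+m^2h,\qquad C_2=D^iJ_i-m^2\vartheta .
\end{equation}

The $J$'s generate linearized diffeomorphisms, and commute with one another because the background is a solution. The functional $-\int uJ_0$ generates the normal deformation $u$, under which $(h,\vartheta)$ shifts by $\big(2Ku,\ \Delta u+\frac{2\Lambda}{d-1}u\big)$. The functional $\int uD^iJ_i$ generates the tangential deformation $\frac12D^iu$, with shift $\big(\Delta u,\ \frac12D_i(K^{ij}D_ju)\big)$. All four operators acting on $u$ are self-adjoint. Moreover $\vartheta$ is algebraic in $\zeta$, with $\{h(x),\vartheta(x')\}=-\frac d{d-1}\delta(x,x')$. It follows that
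\begin{equation}\label{alg}
\{C_1,C_1\}=\{C_2,C_2\}=0,\qquad\{C_1(x),C_2(x')\}=\nu\,\delta(x,x'),\qquad\nu=\frac{d\,m^2\mu}{d-1}.
\end{equation}

Next we look for the analog of the cancellation in (\ref{Cnew}). Let $r=\frac12K+c(t)$, with $c$ still free, and consider the perturbation
\[
h_{ij}=2u\gamma_{ij},\qquad\delta K^i_j=u\big[-d\,K^i_j+(K-r)\delta^i_j\big].
\]
In canonical variables it is $\zeta=u\,\eta$, where
\[
\eta=(2\gamma_{ij},Z^{ij}),\qquad Z^{ij}=-2(K^{ij}-K\gamma^{ij})+(d-1)(r-K)\gamma^{ij}.
\]
Using $\delta R=-2Ru-2(d-1)\Delta u$, the background constraints and $D_i(K-r)=D_ir$, we find
\[
\begin{gathered}
J_0=2(d-1)\big(-\Delta+K_{ij}K^{ij}-rK\big)u-4\Lambda u,\\
J_i=(d-1)(rD_iu-uD_ir),\qquad\vartheta=(K-d\,r)\,u .
\end{gathered}
\]
All derivatives of $u$ thus drop out of the combination $C\equiv C_2+\frac12rC_1$:
\begin{equation}\label{W}
C(u\eta)=Wu,\qquad W=(d-1)\big(rK_{ij}K^{ij}-r^2K-\Delta r\big)+d\,\mu r+m^2(d\,r-K).
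\end{equation}

We need $W\neq0$. If $K$ depends only on $t$, take $r$ to be the positive root of $(d-1)\,r\,(r-K/d)=\mu$. Then $d\,r>K$, and everywhere
\begin{equation}
W=(d-1)\,r\,\big(K^{TF}_{ij}\big)^2+(m^2+\mu)(d\,r-K)>0 .
\end{equation}
This covers, for example, all static slicings and the Boyer--Lindquist slicing of Kerr. For a general foliation, $W$ is at each point a polynomial in $c$. Its $c^2$ coefficient is $-(d-1)K$, and where that vanishes its $c$ coefficient is positive. So some constant $c$ makes $W\neq0$ near any given point.

By (\ref{alg}), $C$ commutes with itself. As in gauge unfixing \cite{MR}, we may regard it as first class and $C_1=0$ as a gauge condition. We trade this gauge for the algebraic one
\[
\chi\equiv2\pi-Z^{ij}h_{ij}=0,
\]
where $\int u\chi$ generates the shift of $\zeta$ by $u\eta$. Let $X(f)$ be the shift generated by $\int fC$; it is local in $f$. Equations (\ref{alg}) and (\ref{W}) give
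\[
C(X(f))=0,\qquad C_1(X(f))=\nu f,\qquad\chi(X(f))=-Wf .
\]
Every solution of $\chi=0$ is uniquely of the form $\zeta_0+u\eta$, with
\[
\zeta_0=\Big(Q_{ij},\ P^{ij}+\frac1{2d}\gamma^{ij}Z^{kl}Q_{kl}\Big)
\]
and $Q,P$ traceless. Then $C=0$ fixes $u$ by (\ref{W}). The general solution of $C_1=C_2=0$ is therefore
\begin{equation}\label{curved}
\zeta=\zeta_1-\nu^{-1}X\big(C_1(\zeta_1)\big),\qquad\zeta_1=\zeta_0-W^{-1}C(\zeta_0)\,\eta .
\end{equation}
It is inverted locally by $\zeta_1=\zeta+X(\chi(\zeta)/W)$, from which $Q$ and $P$ follow algebraically.

The shift $X(f)$ lies in, and is symplectically orthogonal to, the surface $C=0$. The same is true of $u\eta$ and the surface $\chi=0$. So $\zeta$, $\zeta_1$ and $\zeta_0$ carry the same symplectic form, which is the canonical form of $(Q,P)$. Substitution of (\ref{curved}) in the action gives $\int(P^{ij}\dot Q_{ij}-\cH)$ with local $\cH$; the time dependence of the coefficients only adds local terms to it. For $d=3$ and $m=r=1$ in flat space, this is the reduction (\ref{change})--(\ref{sol}).

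\subsection*{Massive gravity}

Consider the $D=4$ theory of \cite{dRGT} about its flat vacuum, with nonzero FP mass. Hassan and Rosen \cite{HR} showed that, after algebraic elimination of a redefined shift, it has the ADM kinetic term, a local Hamiltonian and exactly two local constraints. These constraints reduce to the FP ones at linear order. We treat them as formal power series in the fields, normalized to be $C_a+O(\zeta^2)$.

Let $X_a(f)$ be the shift generated by the linear functional $\int fC_a$. Any $\zeta$ splits locally as
\[
\zeta=\zeta_c+\nu^{-1}\big[X_2(C_1)-X_1(C_2)\big].
\]
Here $\zeta_c$ obeys both linear constraints, and so is parametrized by $(Q,P)$; it is symplectically orthogonal to the remainder. Thus $(Q,P)$ and $(C_1,C_2/\nu)$ are local canonical coordinates on the whole phase space.

By iteration, the nonlinear constraints take the form $C_a=F_a(Q,P)$, where the $F_a$ are local series starting at some degree $n\ge2$. The generator
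\[
\Gamma=\nu^{-1}\int d^3x\,(F_1C_2-F_2C_1)
\]
obeys $\{C_a,\Gamma\}=F_a$, and moves $Q$ and $P$ by terms of degree at least $n$. Its unit time flow is canonical, rotation covariant and local at each order. It carries the surface $C_a=0$ to $C_a=F_a+O(2n-1)$. In the new coordinates, the constraints therefore read $C_a=O(n+1)$.

Repeating this step removes $F_a$ to all orders, and each order is affected by only finitely many steps. Restricting the transformed action to $C_a=0$ then leaves $\int(P_{ij}\dot Q_{ij}-\cH)$, with five unconstrained pairs and with every vertex polynomial in the spatial momenta. The series is formal, and we do not claim that it converges.

\end{document}
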